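# A direct proof of Angelini's Torelli theorem for hypersurface arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini proved that a normal crossing arrangement of sufficiently many general hypersurfaces of degree $d$ in $\mathbf P^n$ is the set of smooth unstable hypersurfaces of degree $d$ of its logarithmic bundle. We give a self-contained proof, under her exact hypotheses, in under a page. An unstable hypersurface assigns a constant to each form $d\log(f_i/f_1)$. If the hypersurface is not in the arrangement, these constants are the parameters of the $f_i$ on a rational normal curve. The theorem of Dolgachev–Kapranov and Vallès for hyperplanes is not used. We also give a short proof of Angelini's theorem on pairs of quadrics, and show that her hypothesis on rational normal curves cannot be dropped.

## 1. Introduction

We work over $\mathbf C$, with $n\ge2$. Let $S_d$ be the space of forms of degree $d\ge 1$ in $x_0,\dots,x_n$, and put $N=\dim S_d-1$. Let $\mathcal D=\{D_1,\dots,D_\ell\}$ be an arrangement of smooth hypersurfaces $D_i=\{f_i=0\}$, $f_i\in S_d$, with normal crossings. Put
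$$E=\Omega^1_{\mathbf P^n}(\log\mathcal D).$$
A hypersurface $Y$ is *unstable* if $H^0(Y,E^\vee|_Y)\neq0$. Equivalently, there is a nonzero homomorphism $E\to\mathcal O_Y$.

Under the Veronese embedding, $D_i$ is cut out by a hyperplane $H_i\subset\mathbf P^N$. The main theorem of [A1], stated there for $d\geq 2$, is the following.

**Theorem A** ([A1, Theorem 5.5]). *Assume that*

1. *$\ell\ge N+4$;*
2. *$H_1,\dots,H_\ell$ have normal crossings;*
3. *$H_1,\dots,H_\ell$ do not all osculate one rational normal curve of degree $N$.*

*Then $\mathcal D$ is the set of smooth irreducible unstable hypersurfaces of degree $d$.*

Hypothesis (2) says that any $N+1$ of the $f_i$ form a basis of $S_d$. The osculating hyperplanes of a rational normal curve form a rational normal curve in the dual space, and every such curve arises in this way. So (3) says that the points $[f_i]\in\mathbf P(S_d)$ do not lie on a rational normal curve.

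### Previous proofs

For hyperplanes, the Torelli theorem is due to Dolgachev and Kapranov [DK], who used jumping lines and assumed $\ell\ge2n+3$. Vallès [V] obtained the full range by introducing unstable hyperplanes. Faenzi, Matei and Vallès [FMV] extended the result to arbitrary hyperplane arrangements, using derived direct images and the Kronecker–Weierstrass normal form. Lazarsfeld and Sheridan [LS, Appendix] gave a further proof, using a spectral sequence and Green's strong Castelnuovo lemma.

Angelini proves Theorem A by reducing it to Vallès's theorem on $\mathbf P^N$. The reduction uses Dolgachev's logarithmic conormal sequence, the Steiner resolution from [DK], and a cohomology vanishing that extends a section from a hyperplane section of the Veronese variety to the whole hyperplane. The later treatments known to me follow the same route: Ballico, Huh and Malaspina [BHM] for other ambient varieties, and Angelini [A2] for mixed degrees.

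### What is new

We prove the following statement directly.

**Theorem 1.** *Suppose that $\ell\ge N+3$ and that any $N+1$ of the $f_i$ form a basis of $S_d$. Every $D_i$ is unstable. If $Y=\{g=0\}$, with $0\neq g\in S_d$, is unstable and is not one of the $D_i$, then $[g],[f_1],\dots,[f_\ell]$ lie on a rational normal curve in $\mathbf P(S_d)$.*

Theorem A follows at once. Here $Y$ may be singular, reducible or non-reduced, so the words "smooth irreducible" can be deleted from Theorem A.

The proof, in §2, uses the definition of $E$, the equality $H^0(\mathcal O_Y)=\mathbf C$, and comparison of coordinates in a basis. It replaces both the reduction to hyperplanes and the hyperplane theorem itself. Indeed, the part of Vallès's theorem that Angelini invokes is the case $d=1$.

The remaining sections are not needed for Theorem A. Section 3 gives a short proof of the other principal result of [A1], on pairs of quadrics. Section 4 shows that Theorem A is false without hypothesis (3), which answers the question in [A1, Remark 5.7].

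## 2. Proof of Theorem 1

The residue along $D_i$ is a nonzero homomorphism $E\to\mathcal O_{D_i}$, so $D_i$ is unstable.

Now let $\varphi:E\to\mathcal O_Y$ be nonzero, where $Y=\{g=0\}$ is not one of the $D_i$.

### Step 1. The constants $\lambda_i$

The global forms
$$\omega_i=d\log(f_i/f_1),\qquad 1\le i\le\ell,$$
generate $E$. To check this at a point $p$, choose coordinates with $p=[1:0:\dots:0]$, choose $j$ with $f_j(p)\ne0$, and put $u_i=f_i/f_j$. The submodule of $E_p$ generated by the $\omega_i$ contains
$$d\log u_i=\omega_i-\omega_j\qquad\text{and}\qquad du_i=u_i\,d\log u_i.$$
Since the $f_i$ span $S_d$, the local coordinates $x_0^{d-1}x_k/f_j$, $1\le k\le n$, are linear combinations of the $u_i$. So the $du_i$ generate $\Omega^1_p$. Together with the $d\log u_i$, they generate $E_p$.

Put
$$\lambda_i=\varphi(\omega_i)\in H^0(\mathcal O_Y)=\mathbf C.$$
The last equality is clear for integral $Y$, and holds for every $Y$ because $H^1(\mathcal O_{\mathbf P^n}(-d))=0$. Since $\lambda_1=0$ and $\varphi\ne0$, *the $\lambda_i$ are not all equal.*

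If $\sum c_if_i=0$ with $c_i\in\mathbf C$, then in $H^0(E(d))$ we have
$$\sum c_if_i\,\omega_i=f_1\,d\Big(\sum c_if_i/f_1\Big)=0 .$$
Applying $\varphi$ shows that the form $\sum\lambda_ic_if_i$ vanishes on the scheme $Y$. It is therefore a scalar multiple of $g$. Thus, for every $t\in\mathbf C$,
$$\sum c_if_i=0\quad\Longrightarrow\quad\sum(\lambda_i-t)\,c_if_i\in\mathbf C g. \tag{$*$}$$

The rest is linear algebra. By hypothesis, any $N+2$ of the $f_i$ satisfy a linear relation in which all $N+2$ coefficients are nonzero.

### Step 2. The $\lambda_i$ are pairwise distinct

Otherwise we can renumber the pairs $(f_i,\lambda_i)$ so that $\lambda_1=\lambda_2\neq\lambda_3$. Use the basis $f_3,\dots,f_{N+3}$ of $S_d$, and fix $j\in\{4,\dots,N+3\}$.

Apply $(*)$, with $t=\lambda_1$, to the relation among $f_1,\dots,f_{N+3}$ that omits $f_j$. The terms in $f_1$ and $f_2$ disappear. We obtain a multiple of $g$ whose $f_3$-coordinate is nonzero and whose $f_j$-coordinate is zero.

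So the $f_j$-coordinate of $g$ is zero for every such $j$. Hence $g\in\mathbf Cf_3$, contrary to $Y\ne D_3$.

### Step 3. The curve

Write $g=\sum_{j=1}^{N+1}g_jf_j$. For $k>N+1$, write $f_k=\sum_{j=1}^{N+1}c_jf_j$, where all $c_j\ne0$. Then $(*)$ with $t=\lambda_k$ gives a scalar $\mu$ such that
$$(\lambda_j-\lambda_k)\,c_j=\mu\, g_j,\qquad 1\le j\le N+1 .$$
The left sides are nonzero by Step 2. So all $g_j\neq0$, and $f_k=\mu\,\gamma(\lambda_k)$, where
$$\gamma(t)=\sum_{j=1}^{N+1}\frac{g_j}{\lambda_j-t}\,f_j .$$
After clearing denominators, the coordinates of $\gamma$ are $g_j\prod_{m\le N+1,\ m\ne j}(\lambda_m-t)$. By Lagrange interpolation, they form a basis of the polynomials of degree at most $N$.

Hence $t\mapsto[\gamma(t)]$ is a rational normal curve. It passes through $[f_i]$ at $t=\lambda_i$ for every $i$, and through $[g]$ at $t=\infty$. This proves Theorem 1, and with it Theorem A. ∎

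### Remarks

**Reconstruction.** Suppose $\mathcal D$ satisfies the hypotheses of Theorem A. Let $\mathcal D'$ be any normal crossing arrangement of smooth hypersurfaces of degree $d$ with an isomorphic logarithmic bundle. Its members are unstable, so $\mathcal D'\subseteq\mathcal D$. Since $c_1(E)=\ell d-n-1$, we get $\mathcal D'=\mathcal D$.

**Other varieties.** The proof applies unchanged to hyperplane sections of a smooth connected nondegenerate variety $X\subset\mathbf P^N$, the setting of [BHM]. One needs only $H^0(\mathcal O_Y)=\mathbf C$.

**Sources.** For $d=1$, the relations $\sum c_if_i\omega_i=0$ are those in the Steiner presentation of [DK], and $(*)$ is closely related to the determinantal criterion of [FMV]. The formula for $\gamma$ is the classical parametrization of the rational normal curve through $N+3$ points [H, Lecture 1].

## 3. Pairs of quadrics

For a smooth quadric $Q$ with symmetric matrix $A$, the dual quadric $Q^\vee$ has matrix $A^{-1}$.

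**Theorem B** ([A1, Theorem 7.5]). *Let $\{Q_1,Q_2\}$ and $\{Q_1',Q_2'\}$ be pairs of smooth quadrics with normal crossings in $\mathbf P^n$, with logarithmic bundles $E$ and $E'$. Then*
$$E\cong E'\iff Q_1^\vee\cap Q_2^\vee=Q_1'^\vee\cap Q_2'^\vee .$$

The proof in [A1] solves, entry by entry, for an isomorphism between two resolutions. We keep its first idea, which is to diagonalize using the zeros of the unique global section. We replace the elimination by one residue in one direction and one substitution in the other.

### Preliminaries

Let $q_1,q_2$ be equations of $Q_1,Q_2$, with matrices $A,B$. The operator $A^{-1}B$ is self-adjoint for $q_1$. It has no isotropic eigenvector, since that would be a point of tangency of the two quadrics. Splitting off one eigenvector at a time therefore gives an orthogonal eigenbasis. The eigenvalues are distinct, since every two-dimensional subspace contains a nonzero isotropic vector. So we may write
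$$q_1=\sum a_ix_i^2,\qquad q_2=\sum b_ix_i^2,$$
with $a_ib_i\neq0$ and the ratios $b_i/a_i$ distinct.

The dual quadrics are then also diagonal with distinct ratios, so they meet transversally. Their equations thus generate the homogeneous ideal of the smooth complete intersection $Q_1^\vee\cap Q_2^\vee$. Hence the right side of Theorem B says that the dual pencils
$$\Pi=\langle A^{-1},B^{-1}\rangle,\qquad \Pi'=\langle A'^{-1},B'^{-1}\rangle$$
are equal.

A local vector field on $\mathbf P^n$ is represented by $v=\sum v_i\partial_i$, with the $v_i$ local sections of $\mathcal O(1)$. The representative is unique up to a multiple of the Euler field. The field lies in $E^\vee$ exactly when $v(q_1)/q_1$ and $v(q_2)/q_2$ are regular. In that case exactly one representative has $v(q_1)=0$. Writing $v(q_2)=2\lambda q_2$, we identify $E^\vee$ with the sheaf of $(v,\lambda)\in\mathcal O(1)^{n+1}\oplus\mathcal O$ satisfying
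$$\sum a_ix_iv_i=0,\qquad\sum b_ix_i(v_i-\lambda x_i)=0. \tag{1}$$
This is Ancona's presentation [A1, Theorem 4.3] for two quadrics. The form $\omega=d\log(q_2/q_1)$ takes the value $2\lambda$ on $(v,\lambda)$.

### Proof that $E\cong E'$ implies $\Pi=\Pi'$

A global section of $E$ has constant residues along $Q_1$ and $Q_2$. They sum to zero, by the residue theorem on a general line. Since $\mathbf P^n$ has no nonzero regular $1$-forms, $H^0(E)=\mathbf C\omega$. So the isomorphism carries $\omega$ to a nonzero multiple of the corresponding form $\omega'$.

The section $\omega$ has no zero on $Q_1\cup Q_2$, because its residues are nonzero. Elsewhere it vanishes exactly when $Ax/q_1(x)=Bx/q_2(x)$, that is, at the eigenvectors of $A^{-1}B$. The two pairs therefore have the same eigenbasis up to order and scale, and all four quadrics are diagonal.

Let $Y=\{g=0\}$, with $g=\sum g_ix_i^2$, be $Q_1'$ or $Q_2'$. The residue along $Y$ gives a homomorphism $E\cong E'\to\mathcal O_Y$ that is nonzero on $\omega$. This yields a solution $(v,\lambda)$ of (1) on $Y$ in which $\lambda$ is a nonzero constant.

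Since $H^1(\mathcal O_{\mathbf P^n}(-1))=0$, the $v_i$ lift to linear forms. The two sums in (1) then equal $\alpha g$ and $\beta g$ for some scalars $\alpha,\beta$. Let $m_i$ be the coefficient of $x_i$ in $v_i$. Comparing coefficients of $x_i^2$ gives $a_im_i=\alpha g_i$ and $b_i(m_i-\lambda)=\beta g_i$. Therefore
$$\frac{\lambda}{g_i}=\frac{\alpha}{a_i}-\frac{\beta}{b_i}\qquad\text{for all } i .$$
So the matrix of $Y^\vee$ lies in $\Pi$. This holds for both choices of $Y$, and $\Pi'=\Pi$.

### Proof that $\Pi=\Pi'$ implies $E\cong E'$

Choose an invertible member of $\Pi$ that is not proportional to any of the four dual matrices. Rescale the coordinates to make it the identity, and write $\Pi=\langle I,\operatorname{diag}(p_i)\rangle$. Each of the four quadrics then has the classical confocal form $\sum x_i^2/(p_i-t)=0$, for some $t\notin\{p_0,\dots,p_n\}$.

For a pair with parameters $s\ne t$, take $a_i=1/(p_i-s)$ and $b_i=1/(p_i-t)$ in (1). Make the invertible change of variables on $\mathcal O(1)^{n+1}\oplus\mathcal O$ given by
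$$v_i=(p_i-s)\big((p_i-t)u_i+c\,x_i\big),\qquad\lambda=(t-s)\,c .$$
Then $v_i-\lambda x_i=(p_i-t)\big((p_i-s)u_i+c\,x_i\big)$, so (1) becomes
$$\sum x_i\big((p_i-t)u_i+c\,x_i\big)=0,\qquad\sum x_i\big((p_i-s)u_i+c\,x_i\big)=0 .$$
Since $s\neq t$, these equations are equivalent to
$$\sum x_iu_i=0,\qquad\sum p_ix_iu_i+c\sum x_i^2=0 .$$
They no longer involve $s$ or $t$. Both pairs thus have the same logarithmic bundle up to isomorphism. ∎

## 4. Hypothesis (3) cannot be dropped

The formula for $\gamma$ also produces examples.

**Proposition 2.** *For all $n\ge2$, $d\ge1$ and $\ell\ge N+4$, there is a normal crossing arrangement of $\ell$ smooth hypersurfaces of degree $d$ that satisfies hypothesis (2) and has a smooth irreducible unstable hypersurface of degree $d$ outside the arrangement.*

*Proof.* Choose $w\in\mathbf Z^{n+1}$ so that the weights $w\cdot I$ of the monomials $x^I$ of degree $d$ are distinct. Choose distinct numbers $t_1,\dots,t_\ell$, none equal to one of these weights. For a general form $g=\sum g_Ix^I$, put
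$$f_i=\sum_I\frac{g_I}{w\cdot I-t_i}\,x^I .$$
The hypersurface $Y=\{g=0\}$ is smooth and irreducible, all $g_I$ are nonzero, and no $f_i$ is proportional to $g$. Every square submatrix of the Cauchy matrix $\big(1/(w\cdot I-t_i)\big)$ is invertible. So any $N+1$ of the $f_i$ form a basis of $S_d$.

*Smoothness and normal crossings.* Partition $\mathbf P^n$ into tori according to which coordinates vanish. Let $T$ be one of them, of dimension $m$, and normalize one of its nonzero coordinates to $1$. Let $K$ be a set of at most $m+1$ indices.

At each point of $T$, at least $m+1$ monomials of degree $d$ are nonzero. By the Cauchy property, the map
$$T\times S_d\to\mathbf C^K,\qquad(x,g)\mapsto(f_i(x))_{i\in K},$$
is linear and surjective in $g$ for each $x$, so it is a submersion. By generic smoothness, applied to the projection of its zero set to $S_d$, for general $g$ the functions $f_i|_T$, $i\in K$, have independent differentials at each common zero. In particular, no $m+1$ of the $f_i$ have a common zero on $T$.

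There are finitely many pairs $(T,K)$. So for general $g$, at every point of $\mathbf P^n$, the $f_i$ that vanish there have independent differentials. Thus the $D_i$ are smooth and have normal crossings.

*Instability of $Y$.* The vector field $\theta=\sum w_kx_k\partial_k$ satisfies $\theta(f_i)=t_if_i+g$. Contract a logarithmic form with $\theta$ and restrict to $Y$. Since $Y\not\subset\bigcup D_i$, this defines a homomorphism from $E$ to the sheaf of rational functions on $Y$. It sends $\omega_i$ to the constant $t_i-t_1$. The $\omega_i$ generate $E$ by Step 1 of §2, so the image is $\mathcal O_Y$. Hence $Y$ is unstable. ∎
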